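\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}_n}

\begin{document}

\title[The largest simple modules of Hecke algebras at $q=-1$]{Asymptotics of the maximal dimension of simple modules of the Hecke algebra at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest complex irreducible representation of $S_n$ has dimension $\sqrt{n!}\,e^{-O(\sqrt n)}$. We solve the corresponding extremal problem for the complex Iwahori--Hecke algebra of $S_n$ at $q=-1$, which is not semisimple. Its largest simple module has dimension $\sqrt{n!}\,e^{-\kappa n+O(\sqrt n)}$ for an explicit constant $\kappa\approx0.02075$. The maximizing Young diagrams have an explicit limit shape, made of a straight segment and a curved arc. For the symmetric group in characteristic $2$ we show that the analogous exponential rate lies between $0.0207$ and $0.0228$.
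\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$ of $n$, let $f^\lambda$ be the dimension of the corresponding complex irreducible representation of $S_n$. Vershik and Kerov \cite{VK85} proved that $\ln(\sqrt{n!}/\max_\lambda f^\lambda)$ has order $\sqrt n$. Aggarwal and Elboim \cite{AE} recently proved that it is asymptotic to a constant multiple of $\sqrt n$.

The group algebra of $S_n$ belongs to the family of Iwahori--Hecke algebras. For a field $k$ and $q\in k^\times$, the algebra $\Hn(k,q)$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to $(T_i-q)(T_i+1)=0$. It has dimension $n!$. When it is semisimple, its simple modules have the dimensions $f^\lambda$. Semisimplicity fails at roots of unity and for group algebras in small characteristic, and then the hook formula no longer gives the dimensions of the simple modules. The extremal problem still makes sense.

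\begin{question}
How large is the largest simple module of a non-semisimple Hecke algebra of $S_n$, compared with $\sqrt{n!}$?
\end{question}
\begin{question}
What do the Young diagrams of the largest simple modules look like?
\end{question}

Lower bounds for individual modular dimensions are proved in \cite{GLT,KMT}. We know of no non-semisimple case in which the exponential rate in Question 1, or the shape in Question 2, has been determined.

\subsection{Main results}
We answer both questions for $k=\mathbb C$ and $q=-1$. Let $d_n(k)$ be the maximal dimension of a simple $\Hn(k,-1)$-module. Let $r\approx 6.030$ be the unique solution in $(1,\infty)$ of
\begin{equation}\label{eq:r}
(r^2+3)\ln r=2(r^2-1),
\end{equation}
and put
\begin{equation}\label{eq:kappa}
\kappa=\frac12\ln\frac{8r^3}{r^4+10r^2-3}\approx0.02075 .
\end{equation}

\begin{theorem}\label{thm:max}
As $n\to\infty$,
\[
d_n(\mathbb C)=\sqrt{n!}\,\exp\bigl(-\kappa n+O(\sqrt n)\bigr).
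\]
The upper bound holds for $d_n(k)$ over every field $k$.
\end{theorem}

In characteristic $2$ the algebra $\Hn(k,-1)$ is the group algebra $kS_n$. Here we obtain two bounds whose exponents differ by less than ten percent.

\begin{theorem}\label{thm:two}
Let $k$ have characteristic $2$, and put
\[
\kappa_2=\tfrac{151}{54}\ln2-\tfrac56\ln3-1\approx0.02273 .
\]
Then the maximal dimension $d_n(k)$ of a simple $kS_n$-module satisfies
\[
\kappa n-O(\sqrt n)\le\ln\frac{\sqrt{n!}}{d_n(k)}\le\kappa_2n+O(\sqrt n).
\]
\end{theorem}

Theorem \ref{thm:two} is only a partial answer for symmetric groups: we do not prove that the rate has a limit in characteristic $2$. We also do not treat roots of unity of higher order.

\subsection{Limit shape results}
Place the cell $(i,j)$ of $\lambda$ at $[j-1,j]\times[i-1,i]$ in the $(x,y)$-plane. In the coordinates $X=x-y$, $Y=x+y$, the boundary of the diagram, continued along the axes, is the graph of a $1$-Lipschitz function $L_\lambda(X)$. Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK77,VK85} found the limit of the rescaled functions $L_\lambda$ when $f^\lambda$ is nearly maximal. Their curve is symmetric and continuously differentiable. At $q=-1$ a different curve appears.

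Put
\[
a=\frac{(r-1)^2}{r^{3/2}},\qquad b=\frac{(r+1)^2}{r^{3/2}},\qquad m_*=\frac{r^2+3}{2r^{3/2}},
\]
and define
\begin{equation}\label{eq:tau}
\tau=\frac12\delta_0+\frac{2-\sqrt{ab}/x}{2\pi\sqrt{(x-a)(b-x)}}\,\mathbf 1_{(a,b)}(x)\,dx .
\end{equation}
This is a probability measure with mean $m_*$ (Lemma \ref{lem:constants}). Let
\[
\Omega(X)=\int|X+m_*-x|\,d\tau(x).
\]
Thus $\Omega(X)=|X|$ outside $[-m_*,b-m_*]$. The function is constant on $[-m_*,a-m_*]$ and strictly convex on $[a-m_*,b-m_*]$.

The simple $\Hn(\mathbb C,-1)$-modules $D^\lambda$ are labelled by the strict partitions of $n$, that is, by the partitions with distinct parts.

\begin{theorem}\label{thm:shape}
Let $\lambda=\lambda(n)$ be strict partitions of $n$ such that $\dim D^\lambda\ge d_n(\mathbb C)e^{-o(n)}$, and let $s_n=e^\kappa\sqrt n$. Then
\[
\lim_{n\to\infty}\ \sup_{X\in\mathbb R}\left|\frac{L_\lambda(s_nX)}{s_n}-\Omega(X)\right|=0 .
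\]
The number of rows of $\lambda$ is asymptotic to $m_*s_n\approx1.357\sqrt n$.
\end{theorem}

\subsection{Outline of the article}
Section \ref{sec:Specht} recalls two facts: $\dim D^\lambda\le f^\lambda$, and equality holds under a parity condition on $\lambda$. The parity condition does not restrict the macroscopic shape of a strict partition. The problem therefore becomes one of maximizing $f^\lambda$ over strict partitions.

In Section \ref{sec:integral} we express $\ln f^\lambda$ through the logarithmic energy of a density bounded by $\frac12$. Energy problems with such an upper constraint were studied by Rakhmanov \cite{R} and by Dragnev and Saff \cite{DS}.

Section \ref{sec:min} finds the minimizer. We use the method of \cite{LS,VK85}, writing the excess energy as a squared Sobolev norm plus a nonnegative linear term. In our setting the total mass of the density is free, and logarithmic energy is not positive definite on measures of nonzero mass. We handle this by subtracting a multiple of the equilibrium measure of an interval of capacity one.

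The theorems are deduced in Section \ref{sec:proofs}.

\section{Specht Modules and Simple Modules}\label{sec:Specht}

Let $\lambda$ be a partition of $n$ with $\ell$ nonzero parts, and put $l_i=\lambda_i+\ell-i$. The hook formula reads
\begin{equation}\label{eq:hook}
\frac{n!}{f^\lambda}=\frac{\prod_i l_i!}{\prod_{i<j}(l_i-l_j)} .
\end{equation}
The partition is strict exactly when $l_i-l_{i+1}\ge2$ for all $i<\ell$. In that case $\ell\le\sqrt{2n}$.

The columns of $\lambda$ correspond to the integers $h\in[0,l_1]$ that are not among the $l_i$. The hook lengths in the column of $h$ are the numbers $l_i-h$ with $l_i>h$.

We use two published results, with the conventions of \cite{DJ}.

\begin{theorem}[Dipper and James \cite{DJ}]\label{thm:DJ}
Let $k$ be a field. The simple $\Hn(k,-1)$-modules $D^\lambda$ are indexed by the strict partitions $\lambda$ of $n$. The module $D^\lambda$ is a quotient of the Specht module $S^\lambda$, which has dimension $f^\lambda$.
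\end{theorem}

\begin{theorem}[Carter's criterion; James and Murphy \cite{JMu}, James and Mathas \cite{JM}]\label{thm:Carter}
Let $\lambda$ be strict. Then $S^\lambda=D^\lambda$ in each of the following cases:
\begin{enumerate}
\item $k=\mathbb C$, and within each column of $\lambda$ all hook lengths have the same parity;
\item $k$ has characteristic $2$, and within each column of $\lambda$ all hook lengths have the same $2$-adic valuation.
\end{enumerate}
\end{theorem}

In particular, over $\mathbb C$,
\begin{equation}\label{eq:odd}
\dim D^\lambda=f^\lambda\quad\text{whenever all the $l_i$ are odd.}
\end{equation}

\section{An Integral Formula for the Dimension}\label{sec:integral}

Call a measurable function $\rho:[0,\infty)\to[0,\frac12]$ \emph{admissible} if it has compact support and positive integral. Put $V(x)=x\ln|x|-x$, and let
\[
I(\mu)=-\iint\ln|x-y|\,d\mu(x)\,d\mu(y)
\]
be the logarithmic energy. We identify a density with the measure that it defines. For admissible $\rho$ set
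\[
m(\rho)=\int\rho,\qquad A(\rho)=\int x\rho(x)\,dx-\frac{m(\rho)^2}2,\qquad
\E(\rho)=\int V\rho+\frac12I(\rho).
\]
The constraint $\rho\le\frac12$ gives $\int x\rho\ge m(\rho)^2$. Hence
\begin{equation}\label{eq:mass}
A(\rho)\ge m(\rho)^2/2>0 .
\end{equation}
Replacing $\rho(x)$ by $\rho(x/s)$ replaces $A$ by $s^2A$ and $\E$ by $s^2(\E+A\ln s)$. The functional
\[
K(\rho)=\frac{\E(\rho)}{A(\rho)}-\frac12\ln A(\rho)+\frac12
\]
is therefore invariant under dilations.

A strict partition $\lambda$ determines the admissible density
\[
\rho_\lambda=\frac12\sum_{i=1}^\ell\mathbf 1_{(l_i-1,\,l_i+1)} .
\]
Since $\sum l_i=n+\binom\ell2$, we have $m(\rho_\lambda)=\ell$ and $A(\rho_\lambda)=n-\ell/2$.

\begin{proposition}\label{prop:dim}
Uniformly over the strict partitions $\lambda$ of $n$,
\[
\ln\frac{\sqrt{n!}}{f^\lambda}=\Bigl(n-\frac\ell2\Bigr)K(\rho_\lambda)+O(\sqrt n).
\]
\end{proposition}

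\begin{proof}
For $l\ge1$, Stirling's formula gives
\[
\ln l!=\frac12\int_{l-1}^{l+1}V+\frac12\ln l+O(1).
\]
For $d\ge2$ we have
\[
\frac14\int_{-1}^1\int_{-1}^1\ln|d+u-v|\,du\,dv=\ln d+O(d^{-2}),
\]
and for $d=0$ the integral is a finite constant. As $|l_i-l_j|\ge2|i-j|$, the errors add up to $O(\ell)$. So \eqref{eq:hook} becomes
\begin{equation}\label{eq:discrete}
\ln\frac{n!}{f^\lambda}=\E(\rho_\lambda)+\frac12\sum_i\ln l_i+O(\ell).
\end{equation}
We have $\sum\ln(l_i/\sqrt n)\le\sum l_i/\sqrt n\le2\sqrt n$. Also $\prod l_i\ge\ell!\ge(\ell/e)^\ell$, which gives $\sum\ln(l_i/\sqrt n)\ge\sqrt n\,V(\ell/\sqrt n)\ge-\sqrt n$. Thus
\[
\frac12\sum_i\ln l_i=\frac\ell4\ln n+O(\sqrt n).
\]
On the other hand, with $A=n-\ell/2$,
\[
\E(\rho_\lambda)-AK(\rho_\lambda)=\frac A2\ln A-\frac A2=\frac12\ln n!-\frac\ell4\ln n+O(\sqrt n).
\]
Substitute both formulas in \eqref{eq:discrete}. The terms $\frac\ell4\ln n$ cancel.
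\end{proof}

We compare densities using the distance
\[
\operatorname{dist}(\rho,\rho')=\sup_{x\ge0}\left|\int_x^\infty(\rho-\rho')\right| .
\]

\begin{lemma}\label{lem:Lip}
For every $B>0$, the functionals $A$ and $\E$ are Lipschitz with respect to $\operatorname{dist}$ on the admissible densities supported in $[0,B]$.
\end{lemma}

\begin{proof}
Let $T(x)=\int_x^\infty(\rho-\rho')$. For every absolutely continuous $\Psi$,
\[
\int\Psi\cdot(\rho-\rho')=\Psi(0)T(0)+\int_0^B\Psi'T .
\]
Taking $\Psi=1$ and $\Psi=x$ proves the claim for $A$. For $\E$ take
\[
\Psi(x)=V(x)-\frac12\int\ln|x-y|\,(\rho+\rho')(y)\,dy ,
\]
so that the left side is $\E(\rho)-\E(\rho')$. The derivative $\Psi'$ is $\ln x$ minus a multiple of the Hilbert transform of $\rho+\rho'$. Its norm in $L^2(0,B)$ is bounded in terms of $B$ alone, and so is $|\Psi(0)|$.
\end{proof}

We will evaluate the functionals on densities of the form $\rho(x)=\sigma((x,\infty))$, where $\sigma$ is a probability measure on $[0,\infty)$. Let $\phi(x)=\frac12x^2\ln|x|-\frac34x^2$, so that $\phi'=V$. Then
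\[
\int_0^s\int_0^t\ln|x-y|\,dy\,dx=\phi(s)+\phi(t)-\phi(s-t),
\]
and Fubini's theorem gives
\begin{equation}\label{eq:sigma}
\E(\rho)=\frac12\iint\phi(s-t)\,d\sigma(s)\,d\sigma(t),\qquad
A(\rho)=\frac14\iint(s-t)^2\,d\sigma(s)\,d\sigma(t).
\end{equation}

\section{The Limit Shape Minimizes the Energy}\label{sec:min}

With $\tau$ as in \eqref{eq:tau}, define for $x\ge0$
\[
\rho_*(x)=\tau((x,\infty)),\qquad \Phi(x)=\int V(x-y)\,d\tau(y),
\]
and write $A_*=A(\rho_*)$. Lemmas \ref{lem:constants}--\ref{lem:value}, proved at the end of this section, show that $\rho_*$ is admissible, describe the sign of $\Phi$, and give $K(\rho_*)=\kappa$.

Let $\omega_0$ be the arcsine probability measure on $[0,4]$. Its potential
\[
g(x)=\int\ln|x-y|\,d\omega_0(y)
\]
vanishes on $[0,4]$ and equals $\arccosh(1+\frac{x-4}2)$ for $x>4$. Write
\[
\|F\|^2=\int_{\mathbb R}\int_{\mathbb R}\left(\frac{F(x)-F(y)}{x-y}\right)^2dx\,dy .
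\]

\begin{proposition}\label{prop:min}
Let $\rho$ be admissible with $A(\rho)=A_*$. Put
\[
\nu=\rho-\rho_*,\qquad t=\int\nu,\qquad F(x)=(\nu-t\omega_0)\bigl((-\infty,x]\bigr).
\]
Then
\begin{equation}\label{eq:main}
A_*\bigl(K(\rho)-\kappa\bigr)=\frac14\|F\|^2+\int_0^\infty\bigl(\Phi(x)-tg(x)\bigr)\nu(x)\,dx ,
\end{equation}
and the integrand in the last term is nonnegative.
\end{proposition}

\begin{proof}
Since $\int_0^s\ln|x-y|\,dy=V(x)-V(x-s)$, we have
\[
\Phi(x)=V(x)-\int\ln|x-y|\,\rho_*(y)\,dy .
\]
Expanding the quadratic functional $\E$ at $\rho_*$ gives
\[
A_*\bigl(K(\rho)-\kappa\bigr)=\E(\rho)-\E(\rho_*)=\int\Phi\nu+\frac12I(\nu).
\]
Because $I(\omega_0)=0$, we have $I(\nu)=I(\nu-t\omega_0)-2t\int g\nu$. The measure $\nu-t\omega_0$ has mass zero, compact support and a density in $L^{3/2}$. For such measures the Fourier representation of logarithmic energy gives the standard identity
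\[
I(\nu-t\omega_0)=\frac12\int_{\mathbb R}|\xi|\,\Bigl|\int F(x)e^{-i\xi x}dx\Bigr|^2d\xi=\frac12\|F\|^2
\]
(compare \cite[Lemma 4]{VK85}). This proves \eqref{eq:main}.

We now check the sign, using Lemma \ref{lem:Phi}. On $[0,4]$ we have $g=0$, and there are three cases.
\begin{itemize}
\item On $[0,a]$ we have $\Phi\le0$, and $\nu\le0$ because $\rho_*=\frac12$.
\item On $[a,b]$ we have $\Phi=0$.
\item On $[b,4]$ we have $\Phi\ge0$ and $\nu=\rho\ge0$.
\end{itemize}
For $x>4$ we again have $\nu\ge0$, so it remains to show that $\Phi\ge tg$ there. By \eqref{eq:mass} and Lemma \ref{lem:constants},
\[
t=m(\rho)-m_*\le\sqrt{2A_*}-m_*<\sqrt2-1.32<0.1 .
\]
Since $0<a<b<3.4$, for $x>4$ Lemma \ref{lem:Phi} gives
\[
\Phi(x)\ge\frac{x-b}4\arccosh\Bigl(1+\frac{2(x-b)}{b-a}\Bigr)\ge0.15\,g(x).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:min}
Every admissible $\rho$ satisfies $K(\rho)\ge\kappa$. If $A(\rho)=A_*$ and $K(\rho)\le\kappa+\varepsilon$ with $0\le\varepsilon\le1$, then $\operatorname{dist}(\rho,\rho_*)=O(\varepsilon^{1/4})$.
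\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{prop:min} and the dilation invariance of $K$.

For the second, both terms on the right of \eqref{eq:main} are $O(\varepsilon)$. We have $|t|\le2$, so $F$ is bounded and H\"older continuous with exponent $\frac12$ on $[-1,6]$, with absolute constants. It vanishes on $[-1,0]$. Let $x_0\in[0,5]$ and $\eta=|F(x_0)|$. Then $|F|\ge\eta/2$ on a subinterval of $[0,6]$ of length $c\eta^2$. Pairing this interval with $[-1,0]$ gives $\|F\|^2\ge c'\eta^4$, where $c,c'>0$ are absolute. Hence $F=O(\varepsilon^{1/4})$ on $[0,5]$.

On $J=[a/3,2a/3]$ the function $\Phi$ is bounded above by a negative constant, so $\int_J|\nu|=O(\varepsilon)$. The increment of $F$ over $J$ is $\int_J\nu-t\omega_0(J)$. It follows that $t=O(\varepsilon^{1/4})$.

Therefore $\int_x^\infty\nu=t\omega_0((x,\infty))-F(x)$ is $O(\varepsilon^{1/4})$ for $x\le5$. For $x\ge5$ this integral is nonnegative and nonincreasing, so the same bound holds.
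\end{proof}

\subsection{Proofs of the lemmas}
Put $R=r^{-1/2}$ and $c=R(r+1/r)$. Then
\[
a=c-2R,\qquad b=c+2R,\qquad\sqrt{ab}=R(r-1/r).
\]
Let $\omega$ be the law of $y=c-2R\cos\theta$, with $\theta$ uniform on the circle. This is the arcsine measure on $[a,b]$. The function
\[
\frac{\sqrt{ab}}y=\frac{r^2-1}{r^2-2r\cos\theta+1}
\]
is the Poisson kernel of the unit disc at $1/r$. So $\beta=(\sqrt{ab}/y)\,\omega$ is a probability measure, and
\begin{equation}\label{eq:split}
\tau=\omega+\tfrac12(\delta_0-\beta).
\end{equation}

\begin{lemma}\label{lem:constants}
Equation \eqref{eq:r} has a unique solution $r>1$. The measure $\tau$ is a probability measure, $\rho_*$ is admissible, $m(\rho_*)=m_*$, and $A_*=e^{-2\kappa}$. Moreover,
\[
\kappa>0.0207,\qquad m_*>1.32,\qquad b<3.4 .
\]
\end{lemma}

\begin{proof}
With $z=r^2$, equation \eqref{eq:r} says that $h(z)=\ln z-4(z-1)/(z+3)$ vanishes. We have $h(1)=0$, $h(\infty)=\infty$, and
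\[
h'(z)=\frac{(z-1)(z-9)}{z(z+3)^2}.
\]
So $h$ has exactly one zero in $(1,\infty)$. Evaluating $h$ shows that it lies in $(36.35,36.37)$. The expressions for $\kappa$, $m_*$ and $b$ are monotone in $r$ on this range, and evaluating them at the endpoints gives the three inequalities.

The density in \eqref{eq:tau} is positive because $\sqrt{b/a}=(r+1)/(r-1)<2$. By \eqref{eq:split}, $\tau$ has mass one, half of it at the origin. Hence $\rho_*$ is admissible. Also
\begin{align*}
m(\rho_*)=\int x\,d\tau&=c-\tfrac12\sqrt{ab}=\frac R2\Bigl(r+\frac3r\Bigr)=m_*,\\
\int x^2d\tau&=c^2+2R^2-\tfrac12c\sqrt{ab}=R^2\Bigl(\frac{r^2}2+4+\frac3{2r^2}\Bigr).
\end{align*}
By \eqref{eq:sigma}, $A_*$ is half the variance of $\tau$. Thus $A_*=(r^4+10r^2-3)/(8r^3)$.
\end{proof}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ vanishes on $\{0\}\cup[a,b]$ and is negative on $(0,a)$. For $x>b$,
\[
\Phi(x)\ge\frac{x-b}4\arccosh\Bigl(1+\frac{2(x-b)}{b-a}\Bigr).
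\]
\end{lemma}

\begin{proof}
The function $\Phi$ is locally absolutely continuous, and its derivative is $U(x)=\int\ln|x-y|\,d\tau(y)$. Write
\[
x=c-R\Bigl(w+\frac1w\Bigr)=R\,\frac{(r-w)(rw-1)}{rw},\qquad|w|\ge1 .
\]
For $y=c-2R\cos\theta$ we have $|x-y|=R|w|\,|1-e^{i\theta}/w|\,|1-e^{-i\theta}/w|$. The Poisson formula gives
\[
\int\ln|x-y|\,d\omega=\ln(R|w|),\qquad
\int\ln|x-y|\,d\beta=\ln(R|w|)+2\ln\Bigl|1-\frac1{rw}\Bigr| .
\]
Using \eqref{eq:split} and $R^2r=1$, we obtain
\begin{equation}\label{eq:U}
U(x)=\frac12\ln\left|\frac{w^2(r-w)}{rw-1}\right| .
\end{equation}

If $x\in[a,b]$, then $|w|=1$ and $U(x)=0$. So $\Phi$ is constant on $[a,b]$.

As $x$ decreases from $a$ to $0$, the variable $w$ increases from $1$ to $r$. The product $xU(x)$ vanishes at both ends. Integration by parts gives
\begin{align*}
\int_0^aU\,dx=\int_1^rx\,\frac{dU}{dw}\,dw
&=\frac R2\int_1^r\Bigl(\frac{r+3/r}w-2-\frac2{w^2}\Bigr)dw\\
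&=\frac R2\Bigl[\Bigl(r+\frac3r\Bigr)\ln r-2\Bigl(r-\frac1r\Bigr)\Bigr].
\end{align*}
This is zero by \eqref{eq:r}. Hence $\Phi$ is constant on the support $\{0\}\cup[a,b]$ of $\tau$. Since $V$ is odd, $\int\Phi\,d\tau=0$, so the constant is zero.

Next,
\[
w^2(r-w)-(rw-1)=-(w-1)\bigl(w^2-(r-1)w+1\bigr).
\]
The quadratic factor equals $3-r<0$ at $w=1$ and $r+1>0$ at $w=r$. So $U$ changes sign exactly once on $(0,a)$, from negative to positive. As $\Phi(0)=\Phi(a)=0$, we get $\Phi<0$ on $(0,a)$.

Finally let $x>b$. Then $w=-v$ with $v>1$, and $\ln v=\arccosh(1+\frac{2(x-b)}{b-a})$. Since $v(v+r)\ge rv+1$, formula \eqref{eq:U} gives $U\ge\frac12\ln v$. The function $\ln v$ is concave in $x$ and vanishes at $b$. Its integral over $[b,x]$ is therefore at least $\frac12(x-b)\ln v$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:value}
We have $\E(\rho_*)=-A_*/2$. Consequently $K(\rho_*)=\kappa$.
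\end{lemma}

\begin{proof}
Use Lemma \ref{lem:Phi}, the oddness of $V$, the identity $xV(x)=2\phi(x)+x^2/2$, and \eqref{eq:sigma}. They give
\[
0=\int x\Phi(x)\,d\tau(x)=\frac12\iint(x-y)V(x-y)\,d\tau(x)\,d\tau(y)=2\E(\rho_*)+A_* .
\]
Hence $K(\rho_*)=-\frac12\ln A_*=\kappa$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\textit{The upper bound.}
Let $k$ be any field and let $\lambda$ be a strict partition of $n$. By Theorem \ref{thm:DJ}, Proposition \ref{prop:dim} and Corollary \ref{cor:min},
\[
\dim D^\lambda\le f^\lambda\le\sqrt{n!}\,\exp\bigl(-\kappa n+O(\sqrt n)\bigr).
\]
This is the upper bound on $d_n(k)$ in Theorems \ref{thm:max} and \ref{thm:two}.

\medskip
\textit{The lower bound over $\mathbb C$.}
Let $n$ be large, and put $s=\sqrt{n/A_*}-C_0$ for a constant $C_0$ to be chosen. Pick an integer $\ell\in[sm_*-4,sm_*]$ with $\binom{\ell+1}2\equiv n\pmod2$. For $1\le j\le\ell$ define $x_j\in[0,b)$ by
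\[
\int_0^{x_j}\rho_*=\frac{j-1}s .
\]
Since $\rho_*\le\frac12$, we have $sx_{j+1}-sx_j\ge2$. So the numbers $2\lfloor sx_j/2\rfloor+1$ are distinct positive odd integers. Listed in decreasing order, they are the numbers $l_i$ of a strict partition $\mu$. Its size satisfies
\[
|\mu|=\sum_il_i-\binom\ell2\equiv\binom{\ell+1}2\equiv n\pmod 2 .
\]

By construction $\operatorname{dist}(\rho_\mu(s\,\cdot),\rho_*)=O(1/s)$. Lemma \ref{lem:Lip} gives $|\mu|=s^2A_*+O(s)$, with an implied constant that does not depend on $C_0$. Fix $C_0$ so large that $|\mu|\le n$. Then $n-|\mu|$ is even and is $O(\sqrt n)$.

Add $n-|\mu|$ cells to the first row of $\mu$, and call the result $\lambda$. All its numbers $l_i$ are still odd, so $\dim D^\lambda=f^\lambda$ by \eqref{eq:odd}. Only one of the $l_i$ has moved, and by $O(s)$. Hence $\rho_\lambda(s\,\cdot)$ is supported in a fixed interval and is within $O(1/s)$ of $\rho_*$. By Lemmas \ref{lem:Lip} and \ref{lem:value}, $K(\rho_\lambda)=\kappa+O(n^{-1/2})$. Proposition \ref{prop:dim} now completes the proof of Theorem \ref{thm:max}.

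\medskip
\textit{The lower bound in characteristic $2$.}
For $j\ge1$ consider the strict partition whose numbers $l_i$ are
\[
1,3,5,\dots,8j-1,\qquad 8j+3,\,8j+7,\dots,12j-1 .
\]
Its size is $\frac{27}2j^2+O(j)$. Take the largest $j$ for which the size is at most $n$. Add a nonnegative multiple of $4$ to $l_1$ so that the resulting partition $\lambda$ has size $n'\in[n-3,n]$. The amount added is $O(\sqrt n)$.

We check the second condition of Theorem \ref{thm:Carter} for the column of $h$. If $h$ is even, all its hook lengths $l_i-h$ are odd. If $h$ is odd, then $h>8j-1$, and every $l_i>h$ is congruent to $3$ modulo $4$. For $h\equiv1\pmod4$ all the hook lengths thus have valuation $1$. For $h\equiv3\pmod4$ only $l_1$ exceeds $h$, and the column has a single cell. So $\dim D^\lambda=f^\lambda$.

The density $\rho_\lambda(4j\,\cdot)$ is supported in a fixed interval and is within $O(1/j)$ of
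\[
\rho_2=\tfrac12\mathbf 1_{(0,2)}+\tfrac14\mathbf 1_{(2,3)} .
\]
Apply \eqref{eq:sigma} with $\sigma=\frac12\delta_0+\frac14\delta_2+\frac14\delta_3$. This gives
\[
A(\rho_2)=\tfrac{27}{32},\qquad
\E(\rho_2)=\tfrac14\ln2+\tfrac9{16}\ln3-\tfrac32A(\rho_2),\qquad K(\rho_2)=\kappa_2 .
\]
By Lemma \ref{lem:Lip} and Proposition \ref{prop:dim}, $\dim D^\lambda=\sqrt{n!}\,\exp(-\kappa_2n+O(\sqrt n))$. Finally, by Frobenius reciprocity, $D^\lambda$ embeds in the restriction of any simple quotient of $\operatorname{Ind}_{S_{n'}}^{S_n}D^\lambda$. Hence $d_n(k)\ge\dim D^\lambda$, and Theorem \ref{thm:two} follows.

\medskip
\textit{The limit shape.}
Let $\lambda$ be as in Theorem \ref{thm:shape}, and put $s=\sqrt{(n-\ell/2)/A_*}$. Then $s/s_n\to1$ and $A(\rho_\lambda(s\,\cdot))=A_*$. Theorem \ref{thm:max}, the inequality $f^\lambda\ge\dim D^\lambda$ and Proposition \ref{prop:dim} give $K(\rho_\lambda)\le\kappa+o(1)$. By Corollary \ref{cor:min},
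\[
\operatorname{dist}\bigl(\rho_\lambda(s\,\cdot),\rho_*\bigr)\to0 .
\]
In particular $\ell/s\to m_*$.

For $X\le-\ell$ we have $L_\lambda(X)=-X$. For $X\ge-\ell$, the number $(L_\lambda(X)-X)/2$ differs by $O(1)$ from the number of $i\le\ell$ with $\lambda_i-i\ge X$. Therefore
\[
L_\lambda(X)=X+2\int_{X+\ell}^\infty\rho_\lambda+O(1).
\]
Similarly, $\Omega(X)=-X$ for $X\le-m_*$, and
\[
\Omega(X)=X+2\int_{X+m_*}^\infty\rho_*\qquad\text{for }X\ge-m_* .
\]
Thus $L_\lambda(sX)/s\to\Omega(X)$ uniformly. Since $\Omega(X)-|X|$ is Lipschitz and compactly supported, we may replace $s$ by $s_n$. This proves Theorem \ref{thm:shape}.

\end{document}
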